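# Sharp point-interaction approximation for arbitrarily many Minnaert bubbles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mantile, Posilicano and Sini proved that the frequency-dependent Schrödinger operator of one smooth bubble of size $\varepsilon$ converges in norm resolvent sense to a point interaction at the Minnaert frequency. We prove a norm resolvent estimate for any finite or infinite family of possibly rough bubbles, at every frequency up to $c/\varepsilon$. The constant does not depend on the number of bubbles. Matching lower bounds show that the critical spacing is $\varepsilon^{1/3}$, $\varepsilon^{1/2}$ or $\varepsilon^{3/5}$, according to the moments of the equilibrium measure. We also justify the Foldy–Lax approximation at most real frequencies for clouds of many more than $\varepsilon^{-1}$ bubbles, and we determine the pole near zero predicted by those authors.

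## 1. Known results

Let a bubble $y_0+\varepsilon\Omega\subset\mathbb R^3$ have density and bulk modulus $\varepsilon^2$ relative to the background. It resonates near the Minnaert frequency $\omega_M=(c_\Omega/|\Omega|)^{1/2}$, where $c_\Omega$ is the capacity of $\Omega$ [6].

For smooth $\Omega$, Mantile, Posilicano and Sini [1] encode the scattering problem in a self-adjoint operator $H_\omega(\varepsilon)$. This is the Laplacian with the interface conditions $[u]=0$ and $[\partial_n u]=(\varepsilon^{-2}-1)DN_\omega u$, where $DN_\omega$ is the interior Dirichlet-to-Neumann map. Their Theorem 1.1 says that, for fixed $\omega$, it converges in norm resolvent sense

- to the free Laplacian, with error $O(\varepsilon)$, if $\omega\ne\omega_M$;
- to the point interaction with parameter $\alpha=0$, with error $O(\varepsilon^{1/2})$, if $\omega=\omega_M$.

They expect a multiple point interaction for several bubbles. They also predict an eigenvalue or resonance at distance about $\varepsilon$ from the origin when $\omega=\omega_M$. Neither statement is proved there.

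The strongest later operator estimates I know are those of Li and Sini [2]. For one $C^2$ bubble they approximate the acoustic resolvent in weighted $L^2$ spaces, uniformly on compact sets of nonzero frequencies. At positive frequencies their error is $O\big(\varepsilon^{3/2}/(\varepsilon+|\omega-\omega_M|)\big)$. Mantile and Posilicano [3] give resolvent formulas for finitely many Lipschitz inclusions and resonance expansions for one small inclusion. Feppon and Ammari [7] treat a fixed finite cluster.

For a growing number $N$ of bubbles, Ammari and Zhang [5] and Ammari, Challa, Choudhury and Sini [4] prove Foldy–Lax approximations of the scattered wave. At contrast $\varepsilon^2$, the main theorem of [4] concerns far fields. It assumes $N=O(\varepsilon^{-1})$ and a bounded frequency distinct from the resonance, and it uses smallness or sign conditions to invert the Foldy–Lax system.

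To my knowledge, neither an operator-norm estimate uniform in $N$ nor the critical spacing was known.

## 2. Setting and new results

Write $B_r$ for the ball of radius $r$ about $0$ and $\|\cdot\|_A$ for the $L^2(A)$ norm. Put $G_z(x)=e^{iz|x|}/(4\pi|x|)$ and $G=G_0$. Fix $M\ge2$. Unless stated otherwise, the positive constants $c,C,R_0$ depend only on $M$.

**Shapes.** An open set $\Omega\subset B_1$ is *admissible* if $|\Omega|\ge1/M$ and every $w\in H^1(\Omega)$ of mean zero has an extension to $\mathbb R^3$ with $H^1$ norm at most $M\|\nabla w\|_\Omega$. After a dilation, every bounded connected Lipschitz domain is admissible for some $M$.

Let $\dot H^1=\{\phi\in L^6:\nabla\phi\in L^2\}$. Let $U$ minimise $\int|\nabla U|^2$ among the functions in $\dot H^1$ equal to $1$ on $\Omega$. The minimum is $c_\Omega$. The normalised equilibrium measure, and the sizes of its dipole and quadrupole moments, are
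$$\mu(\phi)=c_\Omega^{-1}\int\nabla U\cdot\nabla\phi,\qquad m_1(\Omega)=|\mu(x)|,\qquad m_2(\Omega)=\big|\mu\big(xx^T-\tfrac13|x|^2I\big)\big|.$$

**Configurations.** A configuration is a finite or countable family of bubbles $D_j=y_j+\varepsilon\Omega_j$ with admissible shapes, together with parameters $\tau_j,n_j$ and a frequency $\omega$. Throughout we assume
$$|y_j-y_l|\ge2d\ \ (j\ne l),\qquad R_0\varepsilon\le d\le1,\qquad \frac{\tau_j}{\varepsilon^2},\,n_j\in\Big[\frac1M,M\Big],\qquad 0<\omega\le\frac1{2M^2\varepsilon},$$
where $R_0$ is sufficiently large.

**The bubble operator.** On $H^1(\mathbb R^3)$ consider the bounded bilinear form
$$\mathfrak h(u,\phi)=\int\nabla u\cdot\nabla\phi+\sum_j\frac1{\tau_j}\int_{D_j}\big(\nabla P_ju\cdot\nabla P_j\phi-n_j^2\omega^2\,P_ju\,P_j\phi\big).$$
Define $Hu=f$ when $u\in H^1$, $f\in L^2$ and $\mathfrak h(u,\phi)=\int f\phi$ for all $\phi\in H^1$. We allow two choices of $P_j$.

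- **(S)** $P_ju$ is the solution $w$ of $(\Delta+n_j^2\omega^2)w=0$ with $w-u\in H^1_0(D_j)$. It is well defined because $\varepsilon n_j\omega\le1/4<\pi$. For one smooth bubble with $n=1$ and $\tau^{-1}=\varepsilon^{-2}-1$, Green's formula gives $H=-H_\omega(\varepsilon)$, the operator of [1].
- **(A)** $P_ju=u|_{D_j}$. Let the density $\rho$ and bulk modulus $k$ equal $1$ outside the bubbles and $\rho_j,k_j\asymp\varepsilon^2$ in $D_j$. Take $\tau_j^{-1}=\rho_j^{-1}-1$ and $n_j^2=\tau_j(k_j^{-1}-1)$. Then $H-\omega^2=-\nabla\cdot\rho^{-1}\nabla-\omega^2/k$, the acoustic operator of [2].

**The point interaction.** Put
$$\alpha_j=\frac{\tau_j}{n_j^2\omega^2|D_j|}-\frac1{\varepsilon c_{\Omega_j}}.\tag{2.1}$$
Let $\chi_j\in C_c^\infty(B(y_j,d))$ be translates of one real cutoff, with $\chi_j=1$ on $B(y_j,d/2)$. The operator $H_\alpha$ acts as $-\Delta$ away from the points $y_j$, on the functions
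$$v=v_0+\sum_jp_j\chi_jG(\cdot-y_j),\qquad v_0\in H^2(\mathbb R^3),\quad (p_j)\in\ell^2,\quad v_0(y_j)=\alpha_jp_j.$$
It is self-adjoint [8, Chapters II.1 and III.1]. For finitely many points and $\operatorname{Im}z>0$, the kernel of $(H_\alpha-z^2)^{-1}$ is
$$G_z(x-y)+\sum_{j,l}(\Gamma(z)^{-1})_{jl}\,G_z(x-y_j)G_z(y-y_l).\tag{2.2}$$
Here $\Gamma$ is the Foldy–Lax matrix: $\Gamma_{jj}=\alpha_j-iz/4\pi$, and $\Gamma_{jl}=-G_z(y_j-y_l)$ for $j\neq l$.

Finally, set $m_i=\sup_jm_i(\Omega_j)$, $\theta=\sup_j(1+d|\alpha_j|)^{-1}\le1$, and
$$\eta=\theta\Big(\sqrt{\frac\varepsilon d}+m_1\frac\varepsilon{d^3}+m_2\frac{\varepsilon^2}{d^4}\Big)+\frac{\varepsilon^3}{d^5}+\varepsilon^2 .$$

**Theorem 1 (uniform approximation).** *In both models and for every configuration, $H$ is self-adjoint, and for $\zeta\notin\mathbb R$,*
$$\|(H-\zeta)^{-1}-(H_\alpha-\zeta)^{-1}\|\le C\eta\,\frac{(1+|\zeta|)^2}{|\operatorname{Im}\zeta|^2}.$$

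Write $\mathcal E=\|(H-i)^{-1}-(H_\alpha-i)^{-1}\|$.

**Theorem 2 (sharpness).** *The following hold in both models.*

*(a) Every configuration with $d=1$ satisfies $\mathcal E\ge c\,\theta\sqrt\varepsilon-C\varepsilon^2$.*

*(b) Take any admissible $\Omega$ and any allowed $\varepsilon,d,\tau,n$. There is a configuration with these parameters, consisting of two bubbles of shapes $\Omega$ and $-\Omega$, for which $\theta\ge1/2$ and $\mathcal E\ge c\min(1,\eta)$.*

Consider all configurations whose shapes are images of a fixed $\Omega$ under orthogonal maps. By Theorems 1 and 2, $\mathcal E\to0$ uniformly over positions and frequencies **if and only if** the following spacing condition holds.

| Moments | Spacing | Bubbles allowed per unit volume |
|---|---|---|
| $m_1\ne0$ | $d/\varepsilon^{1/3}\to\infty$ | $o(\varepsilon^{-1})$ |
| $m_1=0,\ m_2\ne0$ | $d/\varepsilon^{1/2}\to\infty$ | $o(\varepsilon^{-3/2})$ |
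| $m_1=m_2=0$ | $d/\varepsilon^{3/5}\to\infty$ | $o(\varepsilon^{-9/5})$ |

One can always obtain $m_1=0$ by placing $y_j$ at the barycentre of the equilibrium measure. This changes $\varepsilon,d,M$ by bounded factors. The last row includes balls and Platonic solids. The necessity statement refers to the couplings (2.1).

For the operator of [1], we obtain the exact order of the error.

**Corollary.** *Let $H=-H_\omega(\varepsilon)$, for a bounded connected Lipschitz domain $\Omega$, so that*
$$\alpha=\frac1{\varepsilon c_\Omega}\Big(\frac{\omega_M^2}{(1-\varepsilon^2)\omega^2}-1\Big).$$
*Fix $\omega_0>0$. For small $\varepsilon$, uniformly in $\omega_0\le\omega\le c/\varepsilon$, and with constants depending on $\Omega$ and $\omega_0$,*
$$\mathcal E\asymp\frac{\varepsilon^{3/2}}{\varepsilon+|1-\omega_M^2/\omega^2|}.$$
*Both rates in [1, Theorem 1.1] are optimal. If $\omega=\omega_M+t\varepsilon$, then $H$ converges to the point interaction with parameter $-2t/(c_\Omega\omega_M)$. Thus every real parameter occurs.*

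*Proof.* Take $d=1$. Then $\theta\asymp\varepsilon/(\varepsilon+|1-\omega_M^2/\omega^2|)\ge c\varepsilon$, so Theorems 1 and 2(a) give $\mathcal E\asymp\theta\sqrt\varepsilon$. The other claims follow from (2.2). Indeed, $\alpha=O(\varepsilon)$ at $\omega_M$, and $|\alpha|\asymp1/\varepsilon$ at any other fixed frequency. ∎

We turn to real frequencies. Suppose there are $N<\infty$ bubbles in a fixed bounded set. Fix $s>1/2$ and a compact interval $I\subset(0,\infty)$ of allowed frequencies. With $W=(1+|x|)^{-s}$, put
$$\mathcal R=W(H-\omega^2-i0)^{-1}W,\qquad\mathcal R_\alpha=W(H_\alpha-\omega^2-i0)^{-1}W,\qquad K(\omega)=1+\|\mathcal R_\alpha\|.$$

**Theorem 3 (real frequencies).** *Here the constants may also depend on $s$, $I$ and the bounded set.*

*(a) If $\omega\in I$ and $\eta K\le c$, then $\mathcal R$ exists as a weak limit and $\|\mathcal R-\mathcal R_\alpha\|\le C\eta K^2$.*

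*(b) For fixed points $y_j$, $K$ is bounded uniformly in $\omega\in I$ and in the couplings.*

*(c) For arbitrary points and any $\delta>0$, one has $K(\omega)\le C(1+N\varepsilon/\delta)$ for all $\omega\in I$ outside a set of measure at most $\delta$.*

Parts (a) and (b) extend the real-frequency rate of [2] to several rough bubbles, including exact resonance.

Parts (a) and (c) need no invertibility hypothesis. Since $N\le Cd^{-3}$, they show that $\|\mathcal R-\mathcal R_\alpha\|\to0$ in measure on $I$ whenever $m_1=0$ and $d/\varepsilon^{5/13}\to\infty$. For identical bubbles, $\theta\le C\varepsilon/(\delta d)$ outside a further set of measure $\delta$, so $d/\varepsilon^{5/11}\to\infty$ suffices. These conditions allow $o(\varepsilon^{-15/13})$ and $o(\varepsilon^{-15/11})$ bubbles respectively. I do not claim that these two exponents are optimal.

The same bounds hold for scattered waves, including the near field. Let $\chi$ be a fixed cutoff equal to $1$ near the bubbles. The total field of an incident wave $u^{\rm in}$ is $(1-\chi)u^{\rm in}$ plus the outgoing resolvent applied to the compactly supported function $(\Delta+\omega^2)((1-\chi)u^{\rm in})$.

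The last theorem settles the prediction in [1]. Write $\langle\phi\rangle$ for the mean of $\phi$ over $\Omega$, and put
$$J_\Omega=\sup\Big\{\frac{|\mu(\phi)-\langle\phi\rangle|^2}{\|\nabla\phi\|_\Omega^2}:\ \phi\in H^1(\Omega)\text{ nonconstant}\Big\}.$$

**Theorem 4 (the pole near zero).** *Let $\Omega$ be smooth, bounded and connected. There is $r>0$ such that, for small $\varepsilon$, the meromorphic continuation of $(-H_{\omega_M}(\varepsilon)-z^2)^{-1}$ has exactly one pole in $|z|<r/\varepsilon$. It is simple and purely imaginary, and*
$$z_\varepsilon=4\pi i\,(J_\Omega-c_\Omega^{-1})\,\varepsilon+O(\varepsilon^3).$$
*For the unit ball it is a resonance, $z_\varepsilon=-\frac45i\varepsilon+O(\varepsilon^3)$. For the spheroid with semi-axes $1,b,b$ and $b<1/15$, $z_\varepsilon^2$ is a negative eigenvalue of $-H_{\omega_M}(\varepsilon)$.*

**Method.** We estimate $\int(Hu)v-u\,H_\alpha v$. Bounding such a bilinear defect is a familiar route to operator estimates; compare [11]. Here the defect is an exact sum of one-bubble terms, each controlled by local graph norms. No many-body system is inverted, which is why the number of bubbles does not enter Theorem 1.

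## 3. Local estimates

Both operators commute with complex conjugation, so in this section all functions are real. Fix a bubble and drop its index. Replace each function $u$ by $\varepsilon^{3/2}u(y_j+\varepsilon x)$. This map is unitary, and it turns $B(y_j,d)$ into $B_R$ with $R=d/\varepsilon\ge R_0$. Put
$$\kappa=\varepsilon n\omega\le\frac1{2M},\qquad a=\varepsilon\alpha=\frac\tau{\kappa^2|\Omega|}-\frac1{c_\Omega},\qquad\Lambda=m_1R^{-3}+m_2R^{-4}+R^{-5}.$$
We often use $\tau\le M\varepsilon^2$ and $\varepsilon\le1/R$.

### 3.1 Charges

A *charge* $\sigma$ is a bounded linear functional on $H^1(\Omega)$. It acts on functions on $\mathbb R^3$ by restriction. Its potential $G\sigma\in\dot H^1$ is defined by $\int\nabla G\sigma\cdot\nabla\phi=\sigma(\phi)$ for all $\phi\in\dot H^1$. We set $\|\sigma\|^2=\|\nabla G\sigma\|_{\mathbb R^3}^2=\sigma(G\sigma)$. Admissibility gives
$$|\sigma(\phi-\langle\phi\rangle)|\le M\|\sigma\|\,\|\nabla\phi\|_\Omega,\qquad|\sigma(\phi)|\le C\|\sigma\|\,\|\phi\|_{H^1(\Omega)}.\tag{3.1}$$

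For compactly supported $F\in L^2$ we have $\int F\,G\sigma=\sigma(G*F)$. Hence $G\sigma(x)=\sigma(G(x-\cdot))$ for $|x|>1$. By (3.1), $|G\sigma-\sigma(1)G|\le C\|\sigma\||x|^{-2}$ for $|x|\ge2$. On the annulus $\mathcal A=B_R\setminus B_{R/2}$ this gives
$$\|G\sigma-\sigma(1)G\|_{\mathcal A}\le CR^{-1/2}\|\sigma\|.\tag{3.2}$$

By the Euler–Lagrange equation for $U$, $\mu(\phi)$ depends only on $\phi|_\Omega$. So $\mu$ is a charge. It vanishes on $H^1_0(\Omega)$, since $\nabla U=0$ in $\Omega$. Also $\mu(1)=1$ and $G\mu=U/c_\Omega$. Sobolev's inequality gives $\|\mu\|=c_\Omega^{-1/2}\le C$.

Let $u\in\operatorname{dom}H$ and $w=Pu$. After rescaling, $-\Delta u=f+\sigma$ in $B_R$, where $f$ is $\varepsilon^2$ times the rescaled $Hu$, and
$$\sigma(\phi)=-\frac1\tau\int_\Omega(\nabla w\cdot\nabla\phi-\kappa^2w\phi).$$
In model (S) this uses the fact that the right side vanishes on $H^1_0(\Omega)$. In both models, $u-w\in H_0^1(\Omega)$ and $\sigma(u)=\sigma(w)$. Define
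$$q=\sigma(1),\qquad\nu=\sigma-q\mu,\qquad h=u-G\sigma.$$
Then $\nu(1)=0$ and $-\Delta h=f$ in $B_R$. Moreover,
$$u=h+q/c_\Omega+G\nu\quad\text{on }\Omega.\tag{3.3}$$

**Lemma 5.** *One has $\langle w\rangle=(a+1/c_\Omega)q$ and $\|\nu\|^2=\nu(w)-\nu(h)$. Furthermore,*
$$\|\nu\|\le C(\tau|q|+\|\nabla h\|_\Omega),\qquad\|\nabla w\|_\Omega+|\mu(h)-aq|\le C\tau(|q|+\|\nabla h\|_\Omega).$$

*Proof.* The first identity restates $q=\kappa^2|\Omega|\langle w\rangle/\tau$. The second follows by applying $\nu$ to (3.3). Together with (3.1), it gives
$$\|\nu\|\le M(\|\nabla w\|_\Omega+\|\nabla h\|_\Omega).$$
Since $\kappa M\le1/2$,
$$\tfrac34\|\nabla w\|_\Omega^2\le\|\nabla w\|_\Omega^2-\kappa^2\|w-\langle w\rangle\|_\Omega^2=-\tau\sigma(w-\langle w\rangle).\tag{3.4}$$
By (3.1), $\|\nabla w\|_\Omega\le C\tau\|\sigma\|\le C\tau(|q|+\|\nu\|)$. As $\tau\le MR_0^{-2}$ is small, these inequalities give the bounds on $\nu$ and $\nabla w$.

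Finally, $\mu(G\nu)=\nu(G\mu)=0$. Applying $\mu$ to (3.3) therefore gives $\mu(h)-aq=\mu(w-\langle w\rangle)$. By (3.1), this is at most $C\|\nabla w\|_\Omega$ in absolute value. ∎

### 3.2 Control by the graph norm

Put $\ell(\phi)=\mu(\phi)-\phi(0)$. We need three elementary estimates.

First, if $\phi$ is harmonic in $B_R$ and $t\in\mathbb R$, then
$$R^{1/2}|t|+\|\phi\|_{B_R}\le C\|\phi+tG\|_{\mathcal A}.\tag{3.5}$$
By scaling, we may take $R=1$. The spherical means of $\phi+tG$ are $\phi(0)+t/(4\pi r)$. Linear independence of $1$ and $1/r$ bounds $|t|$, and hence $\|\phi\|_{\mathcal A}$. The spherical means of $\phi^2$ are nondecreasing, so $\|\phi\|_{B_1}\le C\|\phi\|_{\mathcal A}$.

Second, such a $\phi$ satisfies $\sup_{B_1}|\nabla^k\phi|\le CR^{-k-3/2}\|\phi\|_{B_R}$ for $k\le3$, and its Hessian is traceless. Taylor's formula and (3.1) give
$$|\phi(0)|\le CR^{-3/2}\|\phi\|_{B_R},\quad\|\nabla\phi\|_\Omega\le CR^{-5/2}\|\phi\|_{B_R},\quad|\ell(\phi)|\le CR^{1/2}\Lambda\|\phi\|_{B_R}.\tag{3.6}$$

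Third, let $h_1=G*(f1_{B_R})$. Cauchy–Schwarz gives $\sup|h_1|\le CR^{1/2}\|f\|_{B_R}$. The Hardy–Littlewood–Sobolev inequality gives $\|\nabla h_1\|_{L^6}\le C\|f\|_{B_R}$. With Morrey's inequality, we obtain
$$R^{-2}\|h_1\|_{B_R}+R^{-1/2}|h_1(0)|+\|\nabla h_1\|_\Omega+|\ell(h_1)|\le C\|f\|_{B_R}.\tag{3.7}$$

In the original variables, define the local graph norm
$$|u|_j=\|u\|_{B(y_j,d)}+\|Hu\|_{B(y_j,d)}.$$
For $v\in\operatorname{dom}H_\alpha$, define $|v|_j$ in the same way using $H_\alpha$. After rescaling, such a $v$ has the form
$$v=g+pG\ \text{ in }B_R,\qquad g\in H^2(B_R),\qquad p=\varepsilon^{1/2}p_j,\qquad g(0)=ap.$$

**Lemma 6.** *If $|u|_j\le1$, then*
$$|q|\le\frac{CR^{-1/2}}{1+R|a|},\qquad|\ell(h)|\le C(\varepsilon^2+R^{1/2}\Lambda),\qquad\|\nabla h\|_\Omega\le C(\varepsilon^2+R^{-5/2}),\tag{3.8}$$
$$\|\nu\|\le C(\varepsilon^2+R^{-5/2}),\qquad\|\nabla w\|_\Omega+|\mu(h)-aq|\le C\varepsilon^2.\tag{3.9}$$
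*If $|v|_j\le1$, then (3.8) holds with $(p,g)$ in place of $(q,h)$.*

*Proof.* We have $\|f\|_{B_R}\le\varepsilon^2\le R^{-2}$. The function $h_2=h-h_1$ is harmonic in $B_R$, and
$$h_2+qG=u-h_1-(G\sigma-qG).\tag{3.10}$$
Let $X=R^{1/2}|q|+\|h_2\|_{B_R}$. By (3.2), (3.5) and (3.7), $X\le C(1+R^{-1/2}\|\sigma\|)$. By Lemma 5, (3.6) and (3.7),
$$\|\sigma\|\le C(|q|+\|\nabla h\|_\Omega)\le C(1+X).$$
For large $R_0$ we conclude that $X\le C$.

Thus $|q|\le CR^{-1/2}$. From (3.6) and (3.7) we get $|h(0)|\le CR^{-3/2}$ and the last two bounds in (3.8). Lemma 5 then gives (3.9). Consequently
$$|aq|\le|h(0)|+|\ell(h)|+C\varepsilon^2\le CR^{-3/2},$$
which completes the first bound in (3.8).

For $v$, split $g=g_1+g_2$ in the same way. Use $g_2+pG=v-g_1$ in place of (3.10), and use $ap=g(0)$ in the last step. ∎

### 3.3 The defect identity

**Proposition 7.** *For $u\in\operatorname{dom}H$ and $v\in\operatorname{dom}H_\alpha$,*
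$$\int\big((Hu)v-u\,H_\alpha v\big)=\varepsilon^{-2}\sum_jT_j,\tag{3.11}$$
*where, in the rescaled variables of the $j$th bubble,*
$$T_j=-p\,\ell(h)-q\,\ell(g)-\nu(g)+p\,(\mu(h)-aq).\tag{3.12}$$
*Moreover, $\varepsilon^{-2}|T_j|\le C\eta\,|u|_j|v|_j$.*

*Proof.* The function $(1-\sum\chi_j)v$ is in $H^2$ and vanishes near the bubbles and the points $y_j$. Integration by parts shows that it contributes zero to the left side of (3.11). It remains to treat each $\psi=\chi_jv$.

After rescaling, $-\Delta\psi=F+p\delta_0$, where $F\in L^2$ has compact support in $B_R$. Thus $\psi=G*F+pG$, so $G*F=g$ on $B_{R/2}$. Since $h\in H^2_{\rm loc}(B_R)$ and $-\Delta h=f$, approximating $h$ by smooth functions gives
$$\int f\psi=\int hF+p\,h(0).$$
On the other hand,
$$\int uF=\int hF+\sigma(G*F)=\int hF+\sigma(g).$$
The contribution of $\psi$ is therefore $\varepsilon^{-2}(p\,h(0)-\sigma(g))$. Substituting $\sigma=q\mu+\nu$ and $g(0)=ap$ gives (3.12).

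We have $R|a|=d|\alpha_j|$ and $|\nu(g)|\le M\|\nu\|\|\nabla g\|_\Omega$. So Lemma 6 gives
$$|T_j|\le C\Big[\theta R^{-1/2}(\varepsilon^2+R^{1/2}\Lambda)+(\varepsilon^2+R^{-5/2})^2\Big]|u|_j|v|_j\le C\varepsilon^2\eta\,|u|_j|v|_j.$$
The balls $B(y_j,d)$ are disjoint, so the sum converges absolutely. ∎

Splitting into real and imaginary parts extends this bound to complex $u$ and $v$.

## 4. Proof of Theorem 1

**Self-adjointness.** The operator $H$ is symmetric. By admissibility, $u\mapsto P_ju$ is compact from $H^1(\mathbb R^3)$ to $L^2(D_j)$. For a finite configuration, the negative part of $\mathfrak h(u,\bar u)$ is therefore at most $\frac12\|\nabla u\|^2+C'\|u\|^2$, with $C'$ depending on the configuration. The form is closed and semibounded, so $H$ is self-adjoint.

Section 3 did not use self-adjointness. For real $u\in\operatorname{dom}H$, (3.4) and Lemmas 5 and 6 give, at each bubble,
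$$\sigma(u)\le q\langle w\rangle=(a+1/c_\Omega)q^2\le C|u|_j^2.$$
Testing the equation for $Hu$ against $u$, we find
$$\|\nabla u\|^2\le C\varepsilon^{-2}(\|u\|+\|Hu\|)^2,$$
independently of the number of bubbles.

Exhaust an infinite configuration by finite ones, with operators $H^{(k)}$. For $F\in L^2$, the functions $(H^{(k)}\pm i)^{-1}F$ are bounded in $H^1$. Any weak limit $u$ satisfies $\mathfrak h(u,\phi)\pm i\int u\phi=\int F\phi$ for compactly supported $\phi$, and hence for all $\phi\in H^1$. So $H\pm i$ are onto, and $H$ is self-adjoint.

**The estimate.** Let $u=(H-\zeta)^{-1}F_1$ and $v=(H_\alpha-\zeta)^{-1}F_2$. Both resolvents are symmetric for the bilinear pairing. Proposition 7 gives
$$\Big|\int F_2\big[(H-\zeta)^{-1}-(H_\alpha-\zeta)^{-1}\big]F_1\Big|\le C\eta\Big(\sum_j|u|_j^2\Big)^{1/2}\Big(\sum_j|v|_j^2\Big)^{1/2}.\tag{4.1}$$
The first square root is at most $\|u\|+\|Hu\|\le C(1+|\zeta|)|\operatorname{Im}\zeta|^{-1}\|F_1\|$. The second is bounded in the same way. ∎

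## 5. Proof of Theorem 2

Let $v\in\operatorname{dom}H_\alpha$ be real, with $\|v\|+\|H_\alpha v\|\le1$. Put $u=\operatorname{Re}\big[(H-i)^{-1}(H_\alpha-i)v\big]$. Then
$$\|u-v\|\le\mathcal E,\qquad\|Hu-H_\alpha v\|\le\mathcal E.\tag{5.1}$$
Since $\mathcal E\le2$, Lemma 6 applies to $u$ and $v$ up to a constant factor. At any bubble, (3.3) gives
$$pG=(v-u)+(h-g)+G\nu+q/c_\Omega\quad\text{on }\Omega.$$

The $L^2(\Omega)$ distance from $G$ to the constants is at least $c$. Indeed, $|\Omega|\ge1/M$, while $\{x\in B_1:|G(x)-t|<\delta\}$ has volume at most $C\delta$ for every $t$. Poincaré's inequality on $\Omega$ and Lemma 6 now give
$$c|p|\le\mathcal E+C(\varepsilon^2+R^{-5/2}).\tag{5.2}$$

**Part (a).** Here $R=1/\varepsilon$. Take $v=c(1+|\alpha_j|)^{-1}\chi_j\,(G(\cdot-y_j)+\alpha_j)$. Its graph norm is at most $1$ if $c$ is small, and $p=c\sqrt\varepsilon/(1+|\alpha_j|)$. Insert this in (5.2) and take the supremum over $j$.

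**Part (b).** We tune two bubbles so that $H_\alpha$ has an eigenfunction with eigenvalue zero. We then bound its defect from below.

*Step 1: the direction.* Put $\Psi=G\mu-G$ and $Q=\mu(xx^T-\frac13|x|^2I)$. For $|e|=1$ and $r\ge2$,
$$\Psi(re)=\frac{e\cdot\mu(x)}{4\pi r^2}+\frac{3\,e^TQe}{8\pi r^3}+O(r^{-4}).$$
By Newton's theorem, $\Psi$ has mean zero on the sphere of radius $r$. Choose $e$ to maximise $\Psi(2Re)$, and call the maximum $\Psi_*\ge0$.

Spherical harmonics of degrees one and two span a finite-dimensional space of mean-zero functions. By compactness, the maximum of such a function is at least a constant times its $L^2$ norm. Hence
$$m_1R^{-2}+m_2R^{-3}\le C(\Psi_*+R^{-4}).\tag{5.3}$$

*Step 2: the configuration.* Take $y_1=0$, $y_2=2de$, $\Omega_1=\Omega$ and $\Omega_2=-\Omega$. Choose $\omega$ so that $\alpha_1=\alpha_2=-1/(8\pi d)$, that is,
$$\frac\tau{\kappa^2|\Omega|}=\frac1{c_\Omega}-\frac1{8\pi R}.$$
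Since $c\le c_\Omega\le4\pi$, this gives $\omega\asymp1$, which is an allowed frequency. Also $\theta=(1+1/(8\pi))^{-1}>1/2$.

Let $v$ be the $L^2$-normalisation of $G(\cdot-y_1)-G(\cdot-y_2)$. It satisfies both point conditions, and $H_\alpha v=0$. In the rescaled variables of the first bubble,
$$p=c_0R^{-1/2},\qquad g=-p\,G(\cdot-2Re),$$
where $c_0>0$ is an absolute constant. For large $R_0$, (5.2) gives
$$R^{-1/2}\le C\mathcal E.\tag{5.4}$$

The reflection $x\mapsto2de-x$ commutes with $H$, and $v$ is odd under it. So $u$ is odd too, and $T_1=T_2$. By (3.11) and (5.1),
$$|T_1|\le\varepsilon^2\mathcal E.\tag{5.5}$$

*Step 3: the leading part of $T_1$.* By (5.1), $\|f\|_{B_R}\le\varepsilon^2\mathcal E$. Subtract $v=g+pG$ from (3.10) and apply (3.5), noting that $g$ is harmonic in $B_R$. Using (3.2), (3.7), (5.4) and $\|\sigma\|\le C$, we get
$$R^{1/2}|q-p|+\|h_2-g\|_{B_R}\le C\mathcal E.$$
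Then (3.6) and (3.7) give
$$|\ell(g)|\le CR^{1/2}\Lambda,\quad|\ell(h-g)|\le C(\varepsilon^2+\mathcal ER^{1/2}\Lambda),\quad\|\nabla(h-g)\|_\Omega\le C(\varepsilon^2+\mathcal ER^{-5/2}).\tag{5.6}$$

We have $\ell(g)=-p\Psi_*$. Lemma 5 gives $-\nu(g)=\|\nu\|^2-\nu(w)+\nu(h-g)$. Insert these in (3.12) and estimate the remaining terms by (3.1), (3.9) and (5.6). The result is
$$T_1=2p^2\Psi_*+\|\nu\|^2+O(\varepsilon^2R^{-1/2}+\mathcal E\Lambda).\tag{5.7}$$

*Step 4: the induced charge.* Since $u-w\in H_0^1(\Omega)$, (3.3) gives
$$\int_\Omega\nabla h=\int_\Omega\nabla w-\int_\Omega\nabla G\nu.$$
The explicit formula for $g$ shows that $-e\cdot\nabla g\ge cR^{-5/2}$ on $B_1$. With (3.9) and (5.6), this yields
$$R^{-5/2}\le C(\|\nu\|+\varepsilon^2+\mathcal ER^{-5/2}).\tag{5.8}$$

We may assume that $\mathcal E$ is below a small constant depending on $M$, since otherwise the claim is trivial. Then (5.3) and (5.8) give
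$$\Lambda\le C(2p^2\Psi_*+\|\nu\|^2+\varepsilon^4).$$
By (5.7), (5.5) and (5.4), the right side is at most $C(\varepsilon^2\mathcal E+\mathcal E\Lambda)$. Absorbing the last term, we get $\varepsilon^{-2}\Lambda\le C\mathcal E$. Therefore
$$\eta\le2R^{-1/2}+\varepsilon^{-2}\Lambda\le C\mathcal E.\qquad∎$$

## 6. Proof of Theorem 3

We use the classical limiting absorption principle: $W(-\Delta-\zeta)^{-1}W$ extends norm-continuously from the upper half-plane to $(0,\infty)$. Denote its value at $\omega^2$ by $\mathcal R_{\rm free}$.

**Part (b).** For $\omega>0$,
$$-\operatorname{Im}\Gamma(\omega)_{jl}=\frac\omega{16\pi^2}\int_{S^2}e^{i\omega\xi\cdot(y_j-y_l)}\,d\xi.$$
This Gram matrix does not depend on $\alpha$. If $(p_j)$ is in its kernel, then $\sum p_jG_\omega(\cdot-y_j)$ has zero far field. By Rellich's lemma and unique continuation this function vanishes, so all $p_j=0$.

The Gram matrix is thus positive definite. Hence $\Gamma(\omega)$ is invertible and $\mathcal R_\alpha$ exists as a norm limit. For fixed points, $\|\Gamma(\omega)^{-1}\|$ is bounded uniformly in $\omega\in I$ and $\alpha$. Now use (2.2).

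**Part (a).** Fix $\omega$, and let $\zeta=\omega^2+it$ with $0<t\le1$. Write $\mathcal R^t$ and $\mathcal R^t_\alpha$ for the weighted resolvents at $\zeta$. The balls $B(y_j,d)$ lie in a fixed bounded set, so (4.1) gives
$$\|\mathcal R^t-\mathcal R^t_\alpha\|\le C\eta\,(1+\|\mathcal R^t\|)(1+\|\mathcal R^t_\alpha\|).$$
For small $t$ we have $1+\|\mathcal R^t_\alpha\|\le2K$, and so $1+\|\mathcal R^t\|\le2K+\|\mathcal R^t-\mathcal R^t_\alpha\|$. If $\eta K\le c$, absorption gives $\|\mathcal R^t-\mathcal R^t_\alpha\|\le C\eta K^2$.

The operator $H$ is self-adjoint, semibounded, and equal to $-\Delta$ outside a ball. Its resolvent is locally compact because $\operatorname{dom}H\subset H^1$. For such black-box operators, the cut-off resolvent continues meromorphically across $(0,\infty)$ [9, Theorem 4.4]. Our uniform bound excludes a pole at $\omega^2$. By density of compactly supported functions, $\mathcal R^t$ converges weakly as $t\downarrow0$, and the estimate passes to the limit.

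**Part (c).** We use a determinant argument from trace-class scattering theory; see [10, Chapter 6]. Write
$$\alpha_j=\frac{A_j}{\omega^2}-\frac1{\varepsilon c_{\Omega_j}},\qquad A_j=\frac{\tau_j}{n_j^2|D_j|}\ge\frac c\varepsilon.$$
For $\operatorname{Im}\lambda>0$, let $\widetilde\Gamma(\lambda)$ be $\Gamma(\sqrt\lambda)$ with $\omega^2$ replaced by $\lambda$ in each $\alpha_j$. The function $\operatorname{Im}G_{\sqrt\lambda}$ has the positive integrable Fourier transform $\operatorname{Im}(|\xi|^2-\lambda)^{-1}$. Therefore
$$-\operatorname{Im}\widetilde\Gamma(\lambda)\ge\frac{\operatorname{Im}\lambda}{|\lambda|^2}\operatorname{diag}(A_j).$$
It follows that $\operatorname{Im}\widetilde\Gamma(\lambda)^{-1}\ge0$ and $\|\widetilde\Gamma(i)^{-1}\|\le C\varepsilon$.

Define $V:\mathbb C^N\to L^2$ by $Vp=W^{-1}\sum_jp_jG_i(\cdot-y_j)$, where $G_i(x)=e^{-|x|}/(4\pi|x|)$. Its squared Hilbert–Schmidt norm is at most $CN$. The finite-rank family $Z(\lambda)=V\widetilde\Gamma(\lambda)^{-1}V^*$ is analytic and has nonnegative imaginary part. The trace norm of $Z(i)$ is at most $CN\varepsilon$.

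For $t>0$ we have $(1-iZ/t)^*(1-iZ/t)\ge1+Z^*Z/t^2$. Hence
$$\Phi(\lambda):=\log|\det(1-iZ(\lambda)/t)|\ge\tfrac12\log\big(1+\|Z(\lambda)\|^2/t^2\big).$$
The function $\Phi$ is nonnegative and harmonic in the upper half-plane. It is continuous up to $(0,\infty)$ by the proof of (b). The trace norm bound gives $\Phi(i)\le CN\varepsilon/t$, and the Poisson representation gives
$$\int_0^\infty\frac{\Phi(\lambda)\,d\lambda}{\pi(1+\lambda^2)}\le\Phi(i).$$
Thus $\{\omega\in I:\|Z(\omega^2)\|>t\}$ has measure at most $CN\varepsilon/t$.

Finally, the resolvent identity and (2.2) give
$$\mathcal R_\alpha=\mathcal R_{\rm free}+S\,Z(\omega^2)\,S,\qquad S=W^2+(\omega^2+1)\mathcal R_{\rm free}.$$
So $K\le C(1+\|Z(\omega^2)\|)$. Take $t=CN\varepsilon/\delta$. ∎

## 7. Proof of Theorem 4

Constants may now depend on $\Omega$. Put $k=\varepsilon z$, $\kappa=\varepsilon\omega_M$ and $\tau=\varepsilon^2/(1-\varepsilon^2)$. Let $\gamma$ be the trace on $\partial\Omega$, let $SL_k$ be the single layer potential, and let $S_k=\gamma SL_k$.

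By [1, Theorem 3.1], the rescaled resolvent is
$$(-\Delta-k^2)^{-1}-SL_k\,(S_k+\tau DN_\kappa^{-1})^{-1}\,\gamma(-\Delta-k^2)^{-1}.\tag{7.1}$$
By [1, Lemma A.1], $S_k:H^{-1/2}(\partial\Omega)\to H^{1/2}(\partial\Omega)$ is entire in $k$, $S_0$ is invertible, and
$$S_k\sigma=S_0\sigma+\frac{ik}{4\pi}\sigma(1)+O(k^2)\sigma.$$
Also $S_0^{-1}1=c_\Omega\mu$.

Splitting the solution of the interior Neumann problem into its mean and its mean-zero part gives
$$DN_\kappa^{-1}\sigma=-\frac{\sigma(1)}{\kappa^2|\Omega|}+\mathcal N\sigma+O(\kappa^2)\sigma.$$
Here $\mathcal N\sigma$ is the trace of the mean-zero function $w$ satisfying $\int_\Omega\nabla w\cdot\nabla\phi=\sigma(\phi-\langle\phi\rangle)$ for all $\phi\in H^1(\Omega)$. In particular, $\mu(\mathcal N\mu)=J_\Omega$.

Since $\tau/(\kappa^2|\Omega|)=(1+\tau)/c_\Omega$, we can write
$$S_k+\tau DN_\kappa^{-1}=L_k+\beta\,1\otimes1,$$
where
$$\beta=\frac{ik}{4\pi}-\frac{1+\tau}{c_\Omega},\qquad L_k=S_0+\tau\mathcal N+O(\varepsilon^4+|k|^2).$$
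For $|k|\le r$, with $r$ and $\varepsilon$ small, $L_k$ is analytic, invertible, and symmetric for the bilinear pairing. Put $\psi_k=L_k^{-1}1$. The Neumann series gives
$$\psi_k(1)=c_\Omega-\tau c_\Omega^2J_\Omega+O(\varepsilon^4+|k|^2).$$
The inverse in (7.1) equals
$$L_k^{-1}-\frac\beta{1+\beta\psi_k(1)}\,\psi_k\otimes\psi_k.$$
Here $\beta\ne0$, and $SL_k\psi_k\ne0$ by the jump relation. So the poles of (7.1), with their orders, are exactly the zeros of
$$F(k)=\beta+\frac1{\psi_k(1)}=\frac{ik}{4\pi}+\tau(J_\Omega-c_\Omega^{-1})+O(\varepsilon^4+|k|^2).$$

Fix $r$ small and then take $\varepsilon$ small. By Rouché's theorem, $F$ has exactly one zero in $|k|<r$, and it is simple. The equation $F(k)=0$ first gives $k=O(\varepsilon^2)$, and then
$$k=4\pi i\tau(J_\Omega-c_\Omega^{-1})+O(\varepsilon^4).$$
Since $F(-\bar k)=\overline{F(k)}$, uniqueness forces this zero to be purely imaginary. Dividing by $\varepsilon$ gives the formula for $z_\varepsilon$.

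**The ball.** Here $c_\Omega=4\pi$. The function $w$ associated with $\sigma=\mu$ is $|x|^2/(8\pi)$ plus a constant. So $J_\Omega=\|\nabla w\|_\Omega^2=1/(20\pi)$, and $z_\varepsilon=-\frac45i\varepsilon+O(\varepsilon^3)$.

**The spheroid.** The equilibrium measure of an ellipsoid is classically the linear image of the uniform measure on the sphere. For $\phi=x_1^2$ we therefore have $\mu(\phi)=1/3$, $\langle\phi\rangle=1/5$ and $\|\nabla\phi\|_\Omega^2=4|\Omega|/5$. Thus $J_\Omega\ge1/(45|\Omega|)$.

Since $|\Omega|=4\pi b^2/3$ and $c_\Omega\ge4\pi b$, we get $c_\Omega J_\Omega\ge1/(15b)>1$. The pole lies in the upper half-plane, so $z_\varepsilon^2$ is a negative eigenvalue. ∎
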